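# A short proof of the oscillation theorem for the height of the Yule tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corre proved that the laws of the height and saturation level of the Yule tree, centred explicitly, oscillate around critical travelling waves. His proof rests on Aïdékon's convergence theorem for branching random walks. We give a short direct proof. It uses a monotonicity property of quantiles, a telescoping identity and Karamata's Tauberian theorem. It needs no martingales, ballot estimates or second-moment computations.

## 1. Introduction

The Yule tree starts from one leaf at depth $0$. Each leaf, independently and at rate $1$, is replaced by two leaves one level deeper. Let $\overline X(t)$ and $\underline X(t)$ be the largest and smallest depths of a leaf at time $t$, called the height and the saturation level. The equations
$$c=2e^{\theta},\qquad c\theta=c-1 \tag{1}$$
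have two solutions, $(c^+,\theta^+)\approx(4.311,\,0.768)$ and $(c^-,\theta^-)\approx(0.373,\,-1.678)$. Put
$$a_t=c^+t-\frac{3\log t}{2\theta^+},\qquad b_t=c^-t-\frac{3\log t}{2\theta^-},\qquad \{x\}=x-\lfloor x\rfloor .$$
A *travelling wave of speed $c$* for the equation $\partial_th(x,t)=h(x-1,t)^2-h(x,t)$ is a solution of
$$c\,\phi'(x)=\phi(x)-\phi(x-1)^2. \tag{2}$$

**Theorem 1** (Corre [1, Theorem 2.2]). *There are monotone travelling waves $\overline\phi$ of speed $c^+$ and $\underline\phi$ of speed $c^-$ such that, as $t\to\infty$,*
$$\sup_{x\in\mathbb R}\left|\mathbb P(\overline X(t)\le a_t+x)-\overline\phi(x-\{a_t+x\})\right|\to0,$$
$$\sup_{x\in\mathbb R}\left|\mathbb P(\underline X(t)> b_t+x)-\underline\phi(x-\{b_t+x\})\right|\to0.$$

In the arXiv text of [1], the second formula is printed with $\ge$ in place of $>$. The two versions agree unless $b_t+x$ is an integer, and at those points the strict inequality is the correct one. Indeed, with $\ge$, comparing $b_t+x=k$ and $b_t+x=k+\frac12$ would give $\sup_k\mathbb P(\underline X(t)=k)\to0$, whereas $\underline X(t)-b_t$ is tight.

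### Previous proofs

Corre exchanges time and depth to obtain a non-lattice branching random walk, and applies Aïdékon's theorem [2]. He then identifies the limit as a travelling wave through results on derivative martingales. The difficulty lies in [2], a 65-page paper built on spinal decompositions and sharp estimates for killed random walks. Bramson, Ding and Zeitouni [3] gave a shorter proof of convergence in law, using ballot estimates and a modified second-moment method. For the classical Fisher–KPP equation there is also a PDE proof [4], by matching sub- and supersolutions in the diffusive zone.

Two kinds of partial result were known earlier. Convergence with an *implicit* centring was proved by Bachmann [5] for log-concave displacements and by Drmota [6] for binary search trees. The centring was found *up to $O(1)$* by Reed [7] for binary search trees and by Addario-Berry and Reed [8] for branching random walks. Theorem 1 requires the centring up to $o(1)$.

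### What is new

We give a new, elementary proof of the following special case of Aïdékon's theorem, and deduce both halves of Theorem 1 from it. In distributional equations, a prime denotes a copy, and all variables on the right are independent.

**Theorem 2.** *Let $Y$ have a log-concave density $\kappa$. Suppose that $\rho(\lambda)=2\,\mathbb Ee^{\lambda Y}$ is finite on $[0,\lambda_0)$ for some $\lambda_0>1$, and that $\rho(1)=1$ and $\rho'(1)=0$. Let*
$$M_0=0,\qquad M_{n+1}\overset d=Y+\max(M_n,M_n'). \tag{3}$$
*Then $M_n+\frac32\log n$ converges in law to a real random variable $Z$ satisfying $Z\overset d=Y+\max(Z,Z')$.*

The plan is as follows. The numbers $\beta_n=\mathbb Ee^{M_n}-\mathbb Ee^{M_{n+1}}$ decrease, and $\log\beta_n$ is a valid centring for $M_n$. Because $\rho$ has a quadratic minimum at $1$, the series $\sum\beta_ns^n$ has a square-root singularity at $s=1$. Hence $\beta_n\sim Cn^{-3/2}$.

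Beyond basic measure theory and weak convergence, we quote only the following textbook result.

**Karamata's theorem** [9, §XIII.5, Theorem 5]. *If $(d_n)$ is nonnegative and monotone, and $\sum d_ns^n\sim C(1-s)^{-1/2}$ as $s\uparrow1$ with $0<C<\infty$, then $d_n\sim C/\sqrt{\pi n}$.*

**Sources of the ideas.** Step 1 below is the stretching argument of Kolmogorov, Petrovskii and Piskunov [10], in the form available for log-concave kernels (compare [5, 6]). Identity (7) is a discrete version of a relation of Brunet and Derrida [11] and Berestycki, Brunet and Derrida [12], who used it to predict expansions of front positions. That relation is proved in [13] for the Fisher–KPP equation, where the front asymptotics are taken as known. It is proved in [14], along with front asymptotics, for a free boundary problem. Applying a Tauberian theorem to an identity of this type follows Novikov's treatment of stopping times [15]. The exchange of time and depth is due to Chauvin and Rouault [16] and is used in [1].

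Our contribution is to show that stretching and this identity together determine the centring up to $o(1)$, with no prior estimate of the front. In particular, Steps 4–6 show directly that the coefficient of the square root is finite and nonzero.

## 2. Proof of Theorem 2

Let $u_n(x)=\mathbb P(M_n>x)$, and let $q_n(p)=\inf\{x:u_n(x)\le p\}$ for $0<p<1$. The function $q_n$ is nonincreasing, and
$$q_n(p)>x\iff u_n(x)>p. \tag{4}$$
Thus $M_n\overset d=q_n(U)$, with $U$ uniform on $(0,1)$.

### Step 1. The function $q_{n+1}-q_n$ is nonincreasing

A *downcrossing* of a function $g$ is a pair $x<x'$ with $g(x)>0>g(x')$. We first check that if a bounded measurable $g$ has no downcrossing, then neither has $\kappa*g$.

For $x<x'$ and $y<y'$, log-concavity gives
$$\kappa(x-y)\,\kappa(x'-y')\ge\kappa(x'-y)\,\kappa(x-y'),$$
since the arguments on the left lie between those on the right and have the same sum. Let $g^\pm$ be the positive and negative parts of $g$. Multiply by $g^-(y)g^+(y')$, which vanishes unless $y<y'$, and integrate:
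$$(\kappa*g^-)(x)\,(\kappa*g^+)(x')\ge(\kappa*g^-)(x')\,(\kappa*g^+)(x).$$
A downcrossing of $\kappa*g$ at $x<x'$ would give the opposite strict inequality, so there is none.

Fix $a\in\mathbb R$ and put $g_n(x)=u_{n+1}(x+a)-u_n(x)$. Since $u_0=\mathbf 1_{(-\infty,0)}$, the function $g_0$ has no downcrossing. By (3), $u_{n+1}=\kappa*(2u_n-u_n^2)$, so
$$g_{n+1}=\kappa*\big[(2-u_{n+1}(\cdot+a)-u_n)\,g_n\big].$$
The factor multiplying $g_n$ is nonnegative. By induction, no $g_n$ has a downcrossing.

If $q_{n+1}-q_n$ failed to be nonincreasing, we could choose $p'<p$ and $a$ with
$$q_{n+1}(p')-q_n(p')<a<q_{n+1}(p)-q_n(p).$$
Put $x=q_n(p)$ and $x'=q_{n+1}(p')-a$. Then $x'\ge q_{n+1}(p)-a>x$, and (4) gives
$$u_n(x)\le p<u_{n+1}(x+a),\qquad u_{n+1}(x'+a)\le p'<u_n(x').$$
This is a downcrossing of $g_n$, a contradiction.

### Step 2. A telescoping identity and a monotone ratio

For $0<\lambda<\lambda_0$, define
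$$L_n(\lambda)=\int_0^1e^{\lambda q_n(p)}\,dp=\mathbb Ee^{\lambda M_n},\qquad B_n(\lambda)=\int_0^1p\,e^{\lambda q_n(p)}\,dp,$$
and write $\ell_n=L_n(1)$ and $\beta_n=B_n(1)>0$. We have $\max(M_n,M_n')\overset d=q_n(\min(U,U'))$, and $\min(U,U')$ has density $2(1-p)$. So (3) gives
$$L_0=1,\qquad L_{n+1}(\lambda)=\rho(\lambda)\big(L_n(\lambda)-B_n(\lambda)\big). \tag{5}$$
By induction these Laplace transforms are finite, hence smooth, on $(0,\lambda_0)$. At $\lambda=1$ we get $\ell_{n+1}=\ell_n-\beta_n$. Thus $\ell_n\le1$, and by Jensen's inequality $L_n(\lambda)\le1$ for $\lambda\le1$.

The function $\rho$ is strictly convex with minimum $\rho(1)=1$. From now on, $\lambda\in(0,1)$ and $s\in(\frac12,1)$ are linked by the increasing bijection $s=1/\rho(\lambda)$. With $\sigma^2=\rho''(1)>0$,
$$1-s\sim\tfrac12\sigma^2(1-\lambda)^2\qquad(\lambda\uparrow1). \tag{6}$$
By (5), $s^nB_n(\lambda)=s^nL_n(\lambda)-s^{n+1}L_{n+1}(\lambda)$. Since $L_n(\lambda)\le1$, summing gives
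$$\sum_{n\ge0}s^nB_n(\lambda)=1. \tag{7}$$

Next, we claim that
$$r_n(\lambda):=B_n(\lambda)/L_n(\lambda)\quad\text{is nonincreasing in }n\text{ and in }\lambda\in(0,\lambda_0). \tag{8}$$
This ratio is the mean of $p$ under the density proportional to $e^{\lambda q_n(p)}$. Increasing $n$ (by Step 1) or $\lambda$ multiplies that density by a nonincreasing function of $p$. Such a function has nonpositive covariance with $p$, so the mean cannot increase. This proves (8). In particular, $\beta_n=r_n(1)\ell_n$ is nonincreasing.

### Step 3. Convergence of the shape

By (5) and (8), the ratio
$$L_{n+1}(\tfrac34)/L_n(\tfrac34)=\rho(\tfrac34)\big(1-r_n(\tfrac34)\big)$$
is nondecreasing in $n$. It never exceeds $1$, since otherwise $L_n(\frac34)$ would be unbounded. Hence
$$r_n(\tfrac34)\ge2\delta,\qquad\text{where }\delta=\tfrac12\big(1-1/\rho(\tfrac34)\big)\in(0,\tfrac12).$$
Put $m_n=q_n(\delta)$ and $z_n=q_n-m_n$. Splitting the integral $B_n$ at $p=\delta$ gives
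$$2\delta L_n(\tfrac34)\le B_n(\tfrac34)\le\delta L_n(\tfrac34)+e^{3m_n/4}.$$
As $q_n$ is nonincreasing, it follows that $p\,e^{3q_n(p)/4}\le L_n(\frac34)\le\delta^{-1}e^{3m_n/4}$. That is,
$$e^{z_n(p)}\le(\delta p)^{-4/3}. \tag{9}$$

By Step 1, $z_{n+1}-z_n$ is nonincreasing, and it vanishes at $\delta$. So for each $p$ the sequence $z_n(p)$ is monotone in $n$. By (9),
$$z_n(p)\to z(p)\in[-\infty,\infty),\qquad\text{with }z\ge0\text{ on }(0,\delta]. \tag{10}$$
Dominated convergence, again using (9), gives
$$\beta_ne^{-m_n}=\int_0^1p\,e^{z_n(p)}\,dp\ \longrightarrow\ \int_0^1p\,e^{z(p)}\,dp\in(0,\infty). \tag{11}$$

For $\lambda\in[\frac34,1]$ and real $y$, we have $(1+|y|)e^{\lambda y}\le C(1+e^{5y/4})$ with an absolute constant $C$. By (9), $p\,e^{5z_n(p)/4}\le\delta^{-5/3}p^{-2/3}$, which is integrable. Hence, uniformly in $n$ and $\lambda\in[\frac34,1]$,
$$B_n(\lambda)=O(e^{\lambda m_n}),\qquad B_n'(\lambda)=m_nB_n(\lambda)+O(e^{\lambda m_n}). \tag{12}$$

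It remains to find the asymptotics of $\beta_n$. Let $f(s)=\sum_{n\ge0}\beta_ns^n$, and note that $f(1)=1-\lim\ell_n\le1$.

### Step 4. A rough upper bound

Apply Hölder's inequality to (7), for the measure $s^np\,dp$ on pairs $(n,p)$. Its mass is at most $1/(1-s)$, so
$$1\le f(s)^{\lambda}(1-s)^{-(1-\lambda)}.$$
By (6), as $s\uparrow1$,
$$1-f(s)\le-\log f(s)\le\frac{1-\lambda}{\lambda}\log\frac1{1-s}=O\Big(\sqrt{1-s}\,\log\frac1{1-s}\Big).$$
Thus $f(1)=1$ and $\ell_n=\sum_{k\ge n}\beta_k$. For $s=1-1/n$, monotonicity of $(\beta_k)$ gives
$$1-f(s)=\sum_k\beta_k(1-s^k)\ge(1-e^{-1})\,n\beta_{2n}.$$
Hence $\beta_n=O(n^{-3/2}\log n)$. By (11), the same bound holds for $e^{m_n}$, and in particular $m_n\to-\infty$. Now (12) gives
$$\sup_{3/4\le\lambda\le1}|B_n'(\lambda)|=O\big((1+|m_n|)e^{3m_n/4}\big)=O(e^{0.7m_n})=O(n^{-1.05}\log n). \tag{13}$$

### Step 5. The square-root singularity

Subtract $f(s)$ from (7) and divide by $1-\lambda$. The bound (13) is summable, so the mean value theorem and dominated convergence give, as $\lambda\uparrow1$,
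$$\frac{1-f(s)}{1-\lambda}=\sum_{n\ge0}s^n\,\frac{B_n(\lambda)-B_n(1)}{1-\lambda}\ \longrightarrow\ D:=-\sum_{n\ge0}B_n'(1), \tag{14}$$
and the last series converges absolutely.

### Step 6. The constant $D$ is positive

Let $\mu_n=B_n'(1)/\beta_n$. By (11) and (12), $\mu_n=m_n+O(1)\to-\infty$. Choose an index $j$ at which $\mu_j$ is maximal.

Differentiating (5) at $\lambda=1$ gives $L_{n+1}'(1)=L_n'(1)-B_n'(1)$, so
$$L_j'(1)=-\sum_{n<j}B_n'(1).$$
By (8), $(\log r_j)'(1)\le0$, which says that $L_j'(1)\ge\mu_j\ell_j$. Since $\ell_j=\sum_{n\ge j}\beta_n$,
$$D=L_j'(1)-\sum_{n\ge j}\mu_n\beta_n\ \ge\ \sum_{n\ge j}(\mu_j-\mu_n)\beta_n>0.$$

### Step 7. Conclusion

By (6) and (14),
$$\sum_{n\ge0}\ell_{n+1}s^n=\frac{1-f(s)}{1-s}\sim\frac{\sqrt2\,D}{\sigma}\,(1-s)^{-1/2}.$$
Karamata's theorem gives $\ell_n\sim Kn^{-1/2}$ for some $K\in(0,\infty)$.

Fix $h\in(0,1)$ and let $k=\lfloor hn\rfloor$. Since $(\beta_n)$ is nonincreasing,
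$$\ell_n-\ell_{n+k}\le k\beta_n\le\ell_{n-k}-\ell_n .$$
So all limit points of $n^{3/2}\beta_n$ lie between $K(1-(1+h)^{-1/2})/h$ and $K((1-h)^{-1/2}-1)/h$. Letting $h\downarrow0$, we obtain
$$\beta_n\sim\tfrac12Kn^{-3/2}.$$
By (11), $m_n+\frac32\log n$ converges to a finite limit $m$. By (10),
$$q_n(U)+\tfrac32\log n\ \longrightarrow\ Z:=z(U)+m\in[-\infty,\infty).$$
Add $\frac32\log n$ to both sides of $q_{n+1}(U)\overset d=Y+\max(q_n(U),q_n(U'))$ and let $n\to\infty$. This gives $Z\overset d=Y+\max(Z,Z')$.

In particular, $\mathbb P(Z=-\infty)$ equals its own square. It is at most $1-\delta$ by (10), so it is zero. Thus $Z$ is real. ∎

## 3. Proof of Theorem 1

Let $(X,c,\theta)$ be either $(\overline X,c^+,\theta^+)$ or $(\underline X,c^-,\theta^-)$. The process $X$ is nondecreasing and right-continuous. Put $T_n=\inf\{t\ge0:X(t)\ge n\}$. Then $T_0=0$. Decomposing at the first split, which occurs at a standard exponential time $\xi$, gives
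$$T_{n+1}\overset d=\xi+\min(T_n,T_n')\ \text{ for }\overline X,\qquad T_{n+1}\overset d=\xi+\max(T_n,T_n')\ \text{ for }\underline X.$$
Since $\theta^-<0<\theta^+$, in both cases $M_n=\theta(n-cT_n)$ satisfies (3) with $Y=\theta(1-c\xi)$. This variable has a log-concave density, and
$$\rho(\lambda)=\frac{2e^{\lambda\theta}}{1+\lambda c\theta}\qquad\text{whenever }1+\lambda c\theta>0.$$
By (1), $1+c\theta=c>0$, $\rho(1)=1$ and $\rho'(1)=\theta-c\theta/c=0$. So Theorem 2 applies. In particular, $T_n/n\to1/c$ in probability.

Let $A(t)=ct-\frac3{2\theta}\log\max(t,1)$, which equals $a_t$ or $b_t$ for $t\ge1$. It is strictly increasing on $[0,\infty)$, because $c^+\theta^+>\frac32$ and $\theta^-<0$. By Theorem 2,
$$V_n:=n-A(T_n)=\frac{M_n+\frac32\log n}{\theta}+\frac3{2\theta}\log\frac{\max(T_n,1)}{n}$$
converges in law to $V=(Z-\frac32\log c)/\theta$. Let $G$ be the distribution function of $V$.

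**The limit is a travelling wave.** The equation for $Z$ becomes
$$V\overset d=1-c\xi+\max(V,V')\ \text{ for }\overline X,\qquad V\overset d=1-c\xi+\min(V,V')\ \text{ for }\underline X.$$
Since $\xi$ has a density, $G$ is continuous. Set $w=G$ in the first case and $w=1-G$ in the second. In both cases,
$$w(x)=\mathbb E\big[w(x-1+c\xi)^2\big]=\frac1c\int_x^\infty e^{(x-y)/c}\,w(y-1)^2\,dy.$$
Differentiating shows that $w$ solves (2). Hence $\phi(x)=w(x+1)$ is a monotone travelling wave of speed $c$. We take it as $\overline\phi$ or $\underline\phi$, respectively.

**Uniform convergence.** Since $G$ is continuous, $\eta_n:=\sup_y|\mathbb P(V_n<y)-G(y)|\to0$. For $n\ge0$,
$$X(t)<n\iff T_n>t\iff V_n<n-A(t).$$
Fix $N\ge1$. Using this equivalence for $n\ge N$, and monotonicity in $n$ for $n<N$, we get
$$\sup_{n\in\mathbb Z}\big|\mathbb P(X(t)<n)-G(n-A(t))\big|\le\sup_{n\ge N}\eta_n+\mathbb P(T_N>t)+G(N-A(t)).$$
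Letting $t\to\infty$ and then $N\to\infty$ shows that the left side tends to $0$. Finally, take $n=\lfloor A(t)+x\rfloor+1$ to obtain
$$\sup_{x\in\mathbb R}\big|\mathbb P(X(t)\le A(t)+x)-G(x-\{A(t)+x\}+1)\big|\to0.$$
For $\overline X$, this is the first assertion of Theorem 1. For $\underline X$, taking complements gives the second. ∎

## References

[1] P.-A. Corre, Oscillations in the height of the Yule tree and application to the binary search tree, arXiv preprint (2014); *Random Structures Algorithms* 51 (2017).

[2] E. Aïdékon, Convergence in law of the minimum of a branching random walk, *Ann. Probab.* 41 (2013), 1362–1426.

[3] M. Bramson, J. Ding and O. Zeitouni, Convergence in law of the maximum of nonlattice branching random walk, *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016); arXiv:1404.3423.

[4] J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Convergence to a single wave in the Fisher-KPP equation, arXiv:1604.02994.

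[5] M. Bachmann, Limit theorems for the minimal position in a branching random walk with independent logconcave displacements, *Adv. Appl. Probab.* 32 (2000), 159–176.

[6] M. Drmota, An analytic approach to the height of binary search trees II, *J. ACM* 50 (2003), 333–374.

[7] B. Reed, The height of a random binary search tree, *J. ACM* 50 (2003), 306–332.

[8] L. Addario-Berry and B. Reed, Minima in branching random walks, *Ann. Probab.* 37 (2009), 1044–1079.

[9] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[10] A. Kolmogorov, I. Petrovskii and N. Piskunov, Étude de l'équation de la diffusion avec croissance de la quantité de matière et son application à un problème biologique, *Bull. Univ. État Moscou* A 1 (1937), 1–25.

[11] É. Brunet and B. Derrida, An exactly solvable travelling wave equation in the Fisher-KPP class, *J. Stat. Phys.* 161 (2015), 801–820.

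[12] J. Berestycki, É. Brunet and B. Derrida, A new approach to computing the asymptotics of the position of Fisher-KPP fronts, arXiv:1802.03262.

[13] É. Brunet, Ahead of the Fisher-KPP front, arXiv:2302.09968.

[14] J. Berestycki, S. Penington and O. Tough, Convergence and front position for an FKPP-type free boundary problem, arXiv:2511.23457.

[15] A. A. Novikov, Martingales, Tauberian theorem, and strategies of gambling, *Teor. Veroyatnost. i Primenen.* 41 (1996), 810–826.

[16] B. Chauvin and A. Rouault, Connecting Yule process, bisection and binary search tree via martingales, *J. Iranian Statist. Soc.* 3 (2004).
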